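\documentclass[a4paper,11pt]{amsart}
\usepackage{a4wide,amsfonts,amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{con}{Conjecture}

\title[Gray codes from any generating set of row operations]{Gray codes for invertible matrices\\ from any generating set of row operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the invertible $n\times n$ matrices over $\FF_q$ can be listed so that consecutive matrices differ by a row addition along an edge of an arbitrary prescribed strongly connected digraph, by the multiplication of one fixed row with a fixed primitive element, or by the inverse of such an operation.
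Every edge may carry its own nonzero multiplier.
For $n\ge2$ and $(n,q)\neq(2,2)$, both ends of the listing can be chosen freely.
Consequently, a Cayley graph of $GL(n,q)$ defined by operations of these two kinds is Hamilton connected as soon as it is connected and not a cycle.
Gregor, Hoang, Merino, and Mi\v{c}ka had proved this for a restricted class of digraphs when all rows may be multiplied, and our theorem answers two of their questions.
\end{abstract}

\maketitle

\section{Introduction}
A \emph{combinatorial Gray code} lists every member of a class of objects once, moving from each object to the next by a small change~\cite{Mutze}.
The fewer changes are permitted, the harder it is to find such a listing.
The best one can hope for is that a listing exists whenever the permitted changes connect all the objects.
For permutations and transpositions this is a theorem of Tchuente~\cite{Tchuente}.

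In this paper we prove a counterpart for invertible matrices over a finite field, where the changes are elementary row operations.
The study of these Gray codes was started by Gregor, Hoang, Merino, and Mi\v{c}ka~\cite{GHMM}.

\subsection{Strong Lov\'asz conjecture}
The listings in question are Hamilton paths in Cayley graphs of the group $GL(n,q)$.
A graph is \emph{Hamilton connected} if every two vertices are the ends of a Hamilton path.
A bipartite graph is \emph{Hamilton laceable} if this holds for every two vertices of different colors.
The following strengthening of the Lov\'asz conjecture is stated in~\cite{GHMM}, following Dupuis and Wagon~\cite{DW}.

\begin{con}\label{con}
Apart from cycles and five known graphs, every finite connected vertex-transitive graph is Hamilton connected or Hamilton laceable.
\end{con}

\subsection{Row operations}
Fix a generator $\alpha$ of $\FF_q^*$.
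A \emph{transition graph} is a loopless digraph $T$ on $[n]=\{1,\dots,n\}$ in which every edge has a \emph{multiplier} from $\FF_q^*$.
An edge $(i,j)$ permits the operation $A_{ij}$, which adds the corresponding multiple of row $i$ to row $j$.
The operation $M_i$ multiplies row $i$ by $\alpha$, and it is omitted if $q=2$.
For $J\subseteq[n]$, let $G(n,q,T,J)$ be the graph on $GL(n,q)$ in which two matrices are adjacent if one arises from the other by some $A_{ij}$ with $(i,j)\in E(T)$ or some $M_i$ with $i\in J$.

The main theorem of~\cite{GHMM} says that this graph is Hamilton connected if $n\geq2$, $(n,q)\ne(2,2)$, $J=[n]$, all multipliers are $1$, and $T$ is a \emph{bypass} graph.
The last condition means that each vertex $j\ge 2$ has an in-neighbor and an out-neighbor in $[j-1]$.
The authors ask whether strong connectivity of $T$ is enough, in particular for the directed cycle.
They also ask whether multiplications can be confined to one row.

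\subsection{Our results}
Both restrictions can be lifted at the same time.

\begin{thm}\label{thm:main}
Let $n\ge2$, and let $q$ be a prime power with $(n,q)\ne(2,2)$.
If $T$ is a strongly connected transition graph on $[n]$ and $J\neq\emptyset$, then $G(n,q,T,J)$ is Hamilton connected.
\end{thm}

For example, the $n+1$ operations $A_{12},A_{23},\dots,A_{n1},M_1$ and their inverses suffice, whereas~\cite{GHMM} needs at least $3n-2$ operations and their inverses when $q>2$.
The hypotheses cannot be weakened.
By Lemma~\ref{lem:gen} below, the graph is disconnected if $T$ is not strongly connected, or if $q>2$ and $J=\emptyset$.
For $n=1$ and for $n=q=2$, the connected graphs are $K_1$, $K_2$ and cycles.
Thus Conjecture~\ref{con} holds for the whole family.

\begin{cor}
Every connected graph $G(n,q,T,J)$ is Hamilton connected or a cycle.
\end{cor}

We prove Theorem~\ref{thm:main} by adding one ear of $T$ at a time (Section~\ref{sec:main}).
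Most of the work goes into the first ear, which is a directed cycle (Sections~\ref{sec:base} and~\ref{sec:affine}).
The only computer-assisted ingredient concerns the group $GL(3,2)$ and is quoted from~\cite{GHMM}.

\subsection{Related work}
Conjecture~\ref{con} holds for Cayley graphs of abelian groups~\cite{CQ}.
Bedert, Dragani\'c, M\"uyesser, and Pavez-Sign\'e~\cite{BDMP} found Hamilton cycles in all large connected Cayley graphs with $N$ vertices and degree above $N^{1-c}$, for some constant $c>0$.
Our graphs can have degree $O(\sqrt{\log N})$.
For arbitrary connected vertex-transitive graphs, Ma and Zhao~\cite{MZ} obtained cycles of linear length.
Xiao and Zhong~\cite{XZ} construct Hamilton cycles in certain Cayley graphs of $PSL(2,q)$ by traversing the cosets of a Borel subgroup.
Their treatment of prime fields by sums of shifts is close in spirit to our Lemma~\ref{lem:prime}.

Our Lemma~\ref{lem:dense} is a variant of the joining lemma of~\cite{GHMM}.
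Gluing cycles along the $4$-cycles given by commuting generators is a classical device; see~\cite{RS,CSW}.
The minimality argument in Lemma~\ref{lem:U4} is the one familiar from Kotzig's work on Euler tours~\cite{Kotzig}.

\section{Preliminaries}
We write $q=p^k$ with $p$ prime, and $e_i$ for the $i$-th unit vector.
Row operations are identified with matrices acting from the left.

\begin{lem}\label{lem:gen}
The graph $G(n,q,T,J)$ is connected if and only if $T$ is strongly connected, and $q=2$ or $J\ne\emptyset$.
\end{lem}
\begin{proof}
If no edge of $T$ enters some nonempty proper set of rows, then the span of these rows is invariant.
If $J=\emptyset$, then the determinant is invariant.
Conversely, commutators along directed paths add some nonzero multiple of any row to any other row.
Conjugation by $M_i$ gives all multiples for the pairs involving $i$, and commutators give them for the other pairs.
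So we obtain $SL(n,q)$, and $\det M_i=\alpha$.
\end{proof}

Every group $H$ below comes with a list of generating row operations.
We denote by $\Cay(H)$ the graph on $H$ with the \emph{$a$-edges} $\{g,ag\}$ for all $a$ in the list.
If $K$ is generated by a sublist, then the corresponding edges are called \emph{$K$-edges}.
Cosets are right cosets.
Right multiplications are automorphisms of $\Cay(H)$, and images under them are called \emph{translates}.

Let $F$ be a disjoint union of cycles and at most one path.
Given a cycle whose edges lie alternately in and outside $F$, we \emph{switch} along it by taking its symmetric difference with $F$.
If its edges in $F$ lie in pairwise different components, then switching merges these components into one.

We use the following known results.
\begin{enumerate}[(T1)]
\item A graph on $N$ vertices with minimum degree at least $(N+1)/2$ is Hamilton connected~\cite{Ore}.
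\item A graph whose connectivity is larger than its independence number is Hamilton connected~\cite{CE}.
\item The connectivity of a connected vertex- and edge-transitive graph equals its degree~\cite{Watkins}.
\item Let $u,v$ be vertices of a $3$-connected graph, possibly equal, and let $r\notin\{u,v\}$.
Then some induced $uv$-path avoids $r$ and leaves a connected graph when its vertices are deleted.
This is trivial if $u$ and $v$ are equal or adjacent.
Otherwise add the edge $uv$ and apply Tutte's theorem~\cite{Tutte} that it lies on two induced non-separating cycles which meet only in this edge.
\item The graph $G(3,2,T,J)$ is Hamilton connected if $T$ is a bidirected path or a directed triangle.
Both cases were verified by computer in~\cite{GHMM}; see the sections on base cases and on open questions in the arXiv version.
\end{enumerate}

\section{Lemmas for Hamilton connectivity and laceability}
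In this section $H\le GL(n,q)$ has at least three elements, $s\notin H$ is a row addition, and $X=\Cay(\gen{H,s})$.
The cosets of $H$ are called \emph{blocks}.
A path or cycle \emph{traverses} a block if it contains a Hamilton path of that block.
The \emph{quotient} $Q$ is the simple graph on the blocks in which $Hg$ is adjacent to $Hsg$.
It is connected and vertex- and edge-transitive, so its connectivity equals its degree by~(T3).

\begin{lem}[Dense quotients]\label{lem:dense}
Let $\Cay(H)$ be Hamilton connected, and let $Q$ have $N$ vertices.
Assume that
\begin{enumerate}[(i)]
\item $q$ is even and the degree of $Q$ is at least $N/2+3$, or
\item $q$ is odd, $M_1\in H$, $N\ge p+2$, and the degree of $Q$ exceeds its independence number by at least two.
\end{enumerate}
Then any two vertices of $X$ are joined by a Hamilton path with at least $|H|-2$ edges in every block.
Moreover, $X$ has a Hamilton cycle that traverses every block.
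\end{lem}
\begin{proof}
Let $Q'$ arise from $Q$ by deleting at most one vertex, and let $x,y$ lie in different blocks of $Q'$.
We claim that some $xy$-path traverses the blocks of $Q'$ and visits nothing else.
It suffices to choose an $s$-edge for each edge of a Hamilton path of $Q'$ so that every block is entered and left at different vertices.
Here $x$ counts as an entry and $y$ as an exit.

In case~(i), delete from $Q'$ the edges represented by $\{x,sx\}$ and $\{y,sy\}$, and apply~(T1).
Any choice of $s$-edges now works, since they form a matching.

In case~(ii), take a Hamilton path $B_1,\dots,B_r$ given by~(T2).
The involution $D=M_1^{(q-1)/2}\in H$ satisfies $DsD=s^{\pm1}$.
So every block splits into pairs $\{g,Dg\}$, and for each $i<r$ we can fix two disjoint $s$-edges from a pair in $B_i$ to a pair in $B_{i+1}$.
If the entry pair equaled the exit pair in every block, then all blocks $B_i$ would meet $\gen{s}x$, although $r>p$.
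Hence these pairs differ in some $B_j$, and we choose the edges greedily from both ends towards $B_j$.
This proves the claim.

For $Q'=Q$, the claim settles all pairs in different blocks, and $y=sx$ gives the cycle.
If $x,y$ lie in the same block $B$, take a Hamilton $xy$-path of $B$.
As $Q$ has degree at least three, this path has an edge $\{g,g'\}$ with $sg$ and $sg'$ in different blocks.
Replace this edge by a detour from $sg$ to $sg'$, using the claim for $Q'=Q-B$.
\end{proof}

For sparse quotients we use commutation.
Let $K$ be generated by a nonempty set of generators of $H$ that commute with $s$.
Put $\mu=1$ for even $q$ and $\mu=2$ for odd $q$.
We say that a coset $Kg$ \emph{faces} the $\mu$ cosets $Ks^{\pm1}g$.
Each $K$-edge $e$ forms a $4$-cycle with its \emph{copy} $s^{\pm1}e$ in a facing coset.
A Hamilton cycle of $\Cay(H)$ is \emph{$K$-rich} if it has at least $\mu$ $K$-edges in every coset of $K$.

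\begin{lem}\label{lem:absorb}
Let $C$ be $K$-rich, and let $\mathcal B$ be a set of blocks inducing a connected subgraph of $Q$.
Then $X$ has a cycle with vertex set $\bigcup\mathcal B$.
It arises from translates of $C$, one per block, by deleting at most $\mu$ $K$-edges in each coset of $K$ and adding $s$-edges.
We may require it to contain a given $K$-edge $e$ in $\bigcup\mathcal B$, provided that $e$ lies on a translate of $C$ and has a copy outside $\bigcup\mathcal B$.
\end{lem}
\begin{proof}
Start with a translate of $C$, containing $e$ if $e$ is given, and add the other blocks along a spanning tree.
To add a block, choose a $K$-edge of the current cycle, other than $e$, that has a copy in this block.
Take a translate of $C$ through the copy and switch along the $4$-cycle.
Each pair of facing cosets is used at most once, and it consumes one edge on either side.
We charge $e$ to a pair that leaves $\bigcup\mathcal B$.
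Hence a suitable $K$-edge is always available.
\end{proof}

\begin{lem}\label{lem:parity}
Let $\Cay(H)$ be Hamilton laceable.
If an $xy$-walk of odd length in $X$ follows a path $W$ of $Q$, then some $xy$-path traverses the blocks of $W$ and visits nothing else.
\end{lem}
\begin{proof}
The walk has one piece in each block of $W$.
Let $a$ be a generator of $K$.
Replacing an $s$-edge $\{g,g'\}$ of the walk by $g,ag,ag',g'$ changes the parity of the two adjacent pieces.
In this way we make all pieces but the last odd.
Then the last one is odd too, and we replace each piece by a Hamilton path of its block.
\end{proof}

\begin{lem}[Sparse quotients]\label{lem:sparse}
Suppose that $|K|\ge3$, that $Q$ has degree at least five, and that $\Cay(H)$ has a $K$-rich Hamilton cycle.
If $\Cay(H)$ is Hamilton connected, then so is $X$.
If $\Cay(H)$ is Hamilton laceable and $X$ is bipartite, then $X$ is Hamilton laceable.
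\end{lem}
\begin{proof}
Let $x,y$ be the prescribed ends, and let $C$ be a $K$-rich cycle in the block $B$ of $x$.
We write $g^-$ for the predecessor of $g$ on $C$.
If $y\notin B$, orient $C$ so that $sx^-\ne y$, delete $x^-x$, and put $x'=sx^-$ and $y'=y$.
If $y\in B$, delete $x^-x$ and $y^-y$, and put $x'=sy^-$ and $y'=sx^-$.
In both cases $x'\neq y'$, and the rest of $C$ extends any $x'y'$-path outside $B$ to an $xy$-path covering $B$.
In the bipartite case $x'$ and $y'$ have different colors.

At most $2/\mu$ cosets have lost all their $K$-edges of $C$, and they face at most two blocks.
So some remaining $K$-edge $e$ has a copy $e'$ in a block $B^*$ that contains neither $x'$ nor $y'$.
By~(T4), the graph $Q-B$ has a path $W$ from $Hx'$ to $Hy'$ that avoids $B^*$ and such that $Q-B-W$ is connected.
Some $x'y'$-path traverses exactly the blocks of $W$.
In the first case this holds because adjacent blocks are joined by $|K|\ge3$ disjoint edges, and in the second case by Lemma~\ref{lem:parity}.
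Lemma~\ref{lem:absorb} covers the remaining blocks by a cycle through $e'$, and we switch along the $4$-cycle on $e$ and $e'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}
Adding edges preserves Hamilton connectivity, so we may assume that $J=\{1\}$.
We write $M=M_1$.
Let $T_0$ be a strongly connected subgraph of $T$ on a set $V_0$ of $v$ vertices, where $1\in V_0$ if $q>2$.
Let $K_0$ be generated by the additions along $T_0$, together with $M$ if $q>2$.
By Lemma~\ref{lem:gen}, this is the general linear group on the coordinates $V_0$.

An \emph{ear} is a directed path or cycle $u_0,u_1,\dots,u_m$ in $T$ with $m\ge2$ that meets $V_0$ exactly in $u_0$ and $u_m$.
An ear exists whenever $V_0\ne[n]$.
Put $w=u_{m-1}$ and $s_i=A_{u_{i-1}u_i}$, and define
\[
K_i=\gen{K_0,s_1,\dots,s_i},\qquad H_i=\gen{K_i,s_m}\qquad(1\le i\le m-1).
\]
Then $H_{m-1}$ is the group that belongs to $T_0$ together with the ear.
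We reach it along the chain $K_0<K_1<H_1<\dots<H_{m-1}$, whose quotients are as follows.

\begin{enumerate}[(Q1)]
\item The group $K_1$ consists of the invertible matrices on $V_0\cup\{u_1\}$ whose column $u_1$ is $e_{u_1}$.
The cosets of $K_0$ in $K_1$ correspond to the $q^v$ values of row $u_1$, and the quotient is complete.

\item The cosets $K_1g$ in $H_1$ correspond to the vectors $z=g^{-1}e_w$, and $s_m$ changes $z$ by a fixed nonzero multiple of $g^{-1}e_{u_m}$.
If $m=2$, then $z$ ranges over the nonzero vectors of $\FF_q^{V_0\cup\{u_1\}}$, and two vectors are adjacent if and only if they are independent.
If $m\ge3$, then $z$ ranges over $e_w+\FF_q^{V_0\cup\{u_1\}}$, and two vectors are adjacent if and only if their difference is not a multiple of $e_{u_1}$.
So the quotient is complete multipartite.
It has $(q^{v+1}-1)/(q-1)$ parts of size $q-1$ in the first case, and $q^v$ parts of size $q$ in the second.

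\item Let $1\le i\le m-2$.
Row $u_{i+1}$ is constant on each coset of $H_i$.
Row $u_i$ takes at least $q^{v+1}$ values on $H_i$, as we see by applying $s_2,\dots,s_i$ to the elements of $H_1$.
So the quotient for $H_i<H_{i+1}$ has degree at least $q^{v+1}$.
In the same way we get $|K_i:K_{i-1}|\ge q^v$.
Also, $s_{i+1}$ commutes with all generators of $K_{i-1}$.
\end{enumerate}

Call an index $i$ \emph{good} if $\Cay(H_i)$ is Hamilton connected and has a Hamilton cycle with at least three $K_{i-1}$-edges in every coset of $K_{i-1}$.

\begin{lem}\label{lem:ear}
If $q^v\ge3$ and some index is good, then $\Cay(H_{m-1})$ is Hamilton connected.
\end{lem}
\begin{proof}
Let $i\le m-2$ be good.
By~(Q3) and Lemma~\ref{lem:sparse} with $K=K_{i-1}$, the graph $\Cay(H_{i+1})$ is Hamilton connected.
Lemma~\ref{lem:absorb} gives it a Hamilton cycle with a $K_{i-1}$-edge in every coset of $K_{i-1}$.
Since $|K_i:K_{i-1}|\ge3$, the index $i+1$ is good.
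\end{proof}

The next lemma is proved in Section~\ref{sec:base}.

\begin{lem}\label{lem:cycle}
Theorem~\ref{thm:main} holds if $T$ is a directed cycle.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $q>2$, let $T_0$ be a directed cycle through $1$.
If $q=2$, let $T_0$ be a directed cycle of length at least three, if there is one.
Otherwise every edge of $T$ lies on a $2$-cycle, and we let $T_0$ be a bidirected path on three vertices.
By Lemma~\ref{lem:cycle} and~(T5), the graph $\Cay(K_0)$ is Hamilton connected.

It remains to show that adding an ear preserves this property.
We have $v\ge2$, and $v\ge3$ if $q=2$.
Hence the quotients in~(Q1) and~(Q2) are complete multipartite with at least $q^v\ge\max\{8,p+2\}$ parts of equal size, and Lemma~\ref{lem:dense} applies to both.
So $\Cay(H_1)$ is Hamilton connected and has a Hamilton cycle traversing every coset of $K_1$.
Inside these cosets we may use paths with at least $|K_0|-2\ge3$ edges in every coset of $K_0$.
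Thus the index $1$ is good, and Lemma~\ref{lem:ear} completes the step.
\end{proof}

\section{Base cases}\label{sec:base}
In this section $T$ is the directed cycle $1,2,\dots,n,1$.
We put $s_i=A_{i,i+1}$ for $i<n$, and $s_n=A_{n1}$.

\subsection{The binary field}
Let $q=2$.
By~(T5) we may assume that $n\ge4$.
The group $U_j=\gen{s_1,\dots,s_{j-1}}$ consists of the lower unitriangular matrices on the coordinates $[j]$.
The graph $\Cay(U_j)$ is bipartite, since each generator changes the sum of the subdiagonal entries.

\begin{lem}\label{lem:U4}
The graph $\Cay(U_4)$ is Hamilton laceable and has a Hamilton cycle containing all $s_2$-edges.
\end{lem}
\begin{proof}
Call the cosets of $\gen{s_1,s_3}$ \emph{squares} and the $s_2$-edges \emph{links}.
The four conjugates of $s_2$ under $\gen{s_1,s_3}$ form a basis of a normal subgroup $\ZZ_2^4$.
So contracting the squares gives the $4$-cube.
We draw it as the toroidal grid on $\ZZ_4^2$, such that horizontal and vertical links alternate around every square.

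Take all links and a perfect matching in each square, chosen so that the number of components is minimal.
Every square then lies in one component, since otherwise we could switch along it.
So we have a Hamilton cycle containing all links.
Its translates settle all pairs of adjacent ends.

Now let $x,y$ have different colors and lie in different squares.
By the symmetries of the grid, we may assume that $x$ lies in the square $(0,0)$ and has a horizontal link, and that $y$ lies in a square $(i,j)$ with $0\le i,j\le2$.
The link of $y$ is horizontal if and only if $i+j$ is odd.
Let $\Pi$ be the path from $(0,0)$ to $(i,j)$ in the following list, written in compass directions:
\[
E,\quad EN,\quad ENE,\quad ENW,\quad ENEN,\quad ENES,\quad ENWN,\quad ENWNE.
\]
Its first link is attached to $x$ or to the corner opposite $x$, and likewise for its last link and $y$.

Take all links outside $\Pi$, and add edges of the squares as follows.
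In an inner square of $\Pi$, two adjacent corners have no link, and we add the path of length three with these inner vertices.
If the corner opposite $x$ or $y$ has no link, we add the two edges at that corner.
In all other squares we add perfect matchings, again minimizing the number of components.
Now $x$ and $y$ have degree one and all other vertices have degree two.
Every square, apart from $x$ and $y$, lies in one component.

The links of $\Pi$ together with the links at $x$ and $y$ form a path with at most seven edges.
An edge cut of the $4$-cube with at most seven edges cuts off a vertex or an edge, so it has three edges at one vertex.
Hence the remaining links connect all squares, and we have a Hamilton $xy$-path.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle} for $q=2$]
The cosets of $U_j$ in $U_{j+1}$ correspond to the values of row $j+1$.
Two values are adjacent if and only if they differ in coordinate $j$, so the quotient is $K_{2^{j-1},2^{j-1}}$.
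Every Hamilton cycle of $\Cay(U_j)$ is $U_{j-1}$-rich, because each vertex has only one $s_{j-1}$-edge.
By Lemmas~\ref{lem:U4} and~\ref{lem:sparse}, the graph $\Cay(U_j)$ is Hamilton laceable for $4\le j\le n$.

Now put $H=U_n$, $s=s_n$ and $K=\gen{s_2,\dots,s_{n-2}}$.
Then $\Cay(H)$ has a $K$-rich Hamilton cycle.
For $n=4$ this is Lemma~\ref{lem:U4}.
For $n\ge5$, Lemma~\ref{lem:parity} applied to a Hamilton path of the complete bipartite quotient gives a Hamilton cycle traversing every coset of $U_{n-1}$.
In such a coset, all vertices but at most two lie on a $K$-edge of the cycle, and $|K|>2$.
The cycle uses every generator of $H$, so every $K$-edge lies on a translate of it.

The block $Hg$ determines the first row of $g$ and the last column of $g^{-1}$.
For $g=sf$ with $f\in H$, these determine the last row of $f$ and the entry $f_{21}$.
So $Q$ has degree at least $2^n\ge16$.

Let $x\ne y$.
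After a cyclic shift of the indices they differ in the first row, so $Hx\ne Hy$.
Let $a\in H$ add row $1$ to row $n$.
This element has even length in $\Cay(H)$, and we have $asasa=s$ and $sas\notin H$.
Choose $g\in Hx$ such that the blocks $B=Hsg$ and $B'=Hsag$ differ from $Hy$.
Each of the two conditions excludes at most $|H|/16$ elements $g$.
Note that $B\neq B'$.
By~(T4), there is an induced path $W$ from $B$ to $Hy$ in $Q-Hx-B'$ such that $Q-Hx-B'-W$ is connected and contains a neighbor of $B'$.

We can go from $g$ to $sg$ either by one edge, or through $B'$ by the word $asasa$, which has even length.
Hence one of the two paths $(Hx,W)$ and $(Hx,B',W)$ of $Q$ is followed by an $xy$-walk of odd length.
Lemma~\ref{lem:parity} gives an $xy$-path $P$ traversing its blocks.
In either case the uncovered blocks induce a connected subgraph of $Q$.

As $\gen{s_1,s_{n-1}}$ has order four, $P$ has at least $|H|/4-1$ $K$-edges in $Hy$.
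At most $|H|/16-1$ of them have their copy in any one block, and $Hy$ has at most three covered neighbors.
So one of these edges has an uncovered copy.
Lemma~\ref{lem:absorb} and a switch along the $4$-cycle complete $P$ to a Hamilton path.
\end{proof}

\subsection{Larger fields}
Let $q\ge3$.
We use the notation of Section~\ref{sec:main} with $V_0=\{1\}$ and with $T$ as the ear.
Thus $K_0=\gen M$, $K_1=\gen{M,s_1}$ and $H_1=\gen{M,s_1,s_n}$.

Both $\gen{M,s_1}$ and $\gen{M,s_n}$ are isomorphic to the affine group of $\FF_q$.
Whatever the multipliers are, both have the following Cayley graph $Y$.
Its vertices are the pairs $(c,d)\in\FF_q\times\FF_q^*$, and we call $d$ the \emph{level}.
The $M$-edges are the \emph{ring edges} $[c,d]:=\{(c,d),(c,\alpha d)\}$.
The other edges are the \emph{cross edges} $\{(c,d),(c+d,d)\}$.
The vertices with first coordinate $c$ form the \emph{ring} $c$.
Replacing $\alpha$ by $\alpha^{-1}$ does not change $Y$.

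The \emph{affine maps} $(c,d)\mapsto(uc+b,ud)$ are automorphisms of $Y$.
They are transitive on vertices, on ring edges and on cross edges, and sharply $2$-transitive on rings.
For odd $q$, the \emph{antipodal map} $(c,d)\mapsto(c,-d)$ is a further automorphism.

Let $q\ge4$, $z\in\FF_q$ and $\gamma=\pm1/(\alpha-1)$.
The \emph{spiral} with center $z$ and parameter $\gamma$ is the cycle
\[
\dots,\ (z+\gamma d,\,d),\ (z+\alpha\gamma d,\,d),\ (z+\alpha\gamma d,\,\alpha d),\ \dots
\]
It alternates between cross edges and ring edges, and it has exactly one edge in each ring other than~$z$.

The \emph{cuts} of a ring in a subgraph are the edges of this ring that the subgraph omits.
A ring with exactly one cut is a \emph{leaf}.
Put $t=\lfloor k/2\rfloor$ for $q=2^k$, $t=2$ for $q=9$, and $t=3$ for all other odd $q$.
A ring is \emph{light} if it has at most $t$ cuts, no two of which are antipodal.
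The following three lemmas are proved in Section~\ref{sec:affine}.

\begin{lem}\label{lem:prime}
If $q$ is an odd prime or $q=4$, then $Y$ is Hamilton connected.
\end{lem}

\begin{lem}\label{lem:C}
For $q=4$ and $q\ge7$, the graph $Y$ has a Hamilton cycle $C$ with a leaf and with at most $t$ cuts in every ring.
If $q\ge8$ is not prime, then moreover the following hold.
\begin{enumerate}[(a)]
\item All rings are light in $C$.
\item For any two rings $R,R'$ and any vertex $y$, there is a path from $R$ to $R'\setminus\{y\}$ whose inner vertices are exactly the vertices of the other rings, and in which these other rings are light.
\item Let $F$ be a disjoint union of cycles and one path in a graph containing $Y$.
Suppose that $F$ covers exactly two rings $R,R'$ of $Y$, and contains no other vertex and no cross edge of $Y$.
Suppose also that each of $R,R'$ is light and lies within one component of $F$.
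Then, by changing only edges of $Y$, we can unite the component or components containing $R,R'$ and the rest of $Y$ into one path or cycle, keeping the ends of the path of $F$.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:factor}
Let $q\ge8$ be not prime, and let $x\ne y$ be vertices of $Y$.
Then $Y$ has a spanning subgraph whose components are an $xy$-path and cycles.
In each component we can mark one ring edge so that the marked edges lie in different rings, and those of the cycles avoid the rings of $x$ and $y$.
\end{lem}

We call such a subgraph an \emph{$xy$-factor}.
We also need the following operation.
Suppose that $F$ meets a copy of $Y$ in exactly one ring $R$, and let $e$ be an edge of $F$ in $R$.
Take an affine image of $C$ in which $R$ is a leaf with cut $e$.
Then replace $e$ by the part of this cycle that runs outside $R$.
We say that we \emph{insert} the copy of $Y$ at $e$.

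In $\Cay(H_1)$ we call the cosets of $\gen{M,s_1}$ \emph{points} and the cosets of $\gen{M,s_n}$ \emph{lines}.
Each of them induces a copy of $Y$, and each ring lies in exactly one point and one line.
By~(Q2), the points form the affine plane over $\FF_q$, without its origin if $n=2$.
The line containing $g$ meets the points $g^{-1}e_n+\FF_q\,g^{-1}e_1$, each in one ring.
By counting, this identifies the lines with the affine lines that miss the origin if $n=2$, and with those not parallel to $e_2$ if $n\ge3$.
Two points lie on a common line exactly if they belong to different parts of the multipartite quotient.
Finally, taking inverse transposes reverses $T$ and exchanges the roles of points and lines.

\begin{lem}\label{lem:H1}
The graph $\Cay(H_1)$ is Hamilton connected.
\end{lem}
\begin{proof}
If $q$ is an odd prime or $q=4$, we apply Lemmas~\ref{lem:prime} and~\ref{lem:dense}.
Indeed, the quotient has $q^2-1$ or $q^2$ vertices, degree $q^2-q$, and independence number at most $q$.

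So let $q\ge8$ be not prime, and let $x\ne y$.
We first find two points $P_1,P_2$ on a line $L_0$, and a disjoint union $F$ of an $xy$-path and cycles, with the following properties.
Here $\mathcal L$ denotes the set of lines through $P_1$ or $P_2$, and the \emph{body} of a line in $\mathcal L$ consists of its rings outside $P_1\cup P_2$.
\begin{enumerate}[(F1)]
\item $F$ covers exactly the lines in $\mathcal L$, and all its $s_1$-edges lie in $P_1\cup P_2$.
\item Every body lies within one component of $F$, and its rings are light.
\item Every component contains the body of a line in $\mathcal L\setminus\{L_0\}$.
\end{enumerate}
If the point of each of $x,y$ lies on the line of the other, then $x$ and $y$ share a point or a line.
By the symmetry between $x$ and $y$ and between points and lines, there are only two cases.

\smallskip
\noindent\textbf{Case 1:} \textit{$x$ and $y$ lie in the same point $P_1$.}
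Take an $xy$-factor of $P_1$.
Insert every line through $P_1$, at the marked edge if the line contains one.
Let $L_0$ be one of these lines and $P_2$ another point on it.
Insert $P_2$, and then the other lines through $P_2$.
Every component has received a line, and the one that received $L_0$ has also received the other lines through $P_2$.
So (F1)--(F3) hold.

\smallskip
\noindent\textbf{Case 2:} \textit{The point $P_2$ containing $y$ is not on the line $L$ containing $x$.}
In $L$, take a path as in Lemma~\ref{lem:C}(b).
Move its first vertex by an affine map to a ring neighbor of $x$, and prepend the Hamilton path of this ring from $x$ to that neighbor.
The resulting path starts at $x$, covers all rings of $L$ but one, and ends at a vertex $x'$ of the remaining ring.
The maps for the two ring neighbors of $x$ differ by a scaling with $\alpha^2\ne1$ about the ring of $x$, so they give different remaining rings.
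At most one point of $L$ lies in the same part as $P_2$.
Hence we may assume that the point $P_1$ containing $x'$ is joined to $P_2$ by a line $L_0\neq L$.

By Lemma~\ref{lem:C}(b), there is a path in $L_0$ from some $x_1\in P_1$ through the whole body of $L_0$ to some $x_2\in P_2\setminus\{y\}$.
Add this path, an $x'x_1$-factor of $P_1$, and an $x_2y$-factor of $P_2$.
The marked edges of the cycles lie in distinct lines other than $L$ and $L_0$.
Insert all lines of $\mathcal L\setminus\{L,L_0\}$, at these marked edges where applicable.
The $xy$-path contains the body of $L$, so again (F1)--(F3) hold.

\smallskip
Now we treat the points other than $P_1,P_2$ one by one.
Since $P_1$ and $P_2$ belong to different parts, each such point lies on one or two lines of $\mathcal L$.
In the first case we insert the point.
In the second case we apply Lemma~\ref{lem:C}(c), after which the two bodies lie in the same component.
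These steps never split a component and never alter the rings of other points.
Disregarding $L_0$, each of the $q-1$ lines through $P_1$ meets all but at most one of the $q-1$ lines through $P_2$, and vice versa.
So all their bodies end up in one component.
By~(F3), the result is a Hamilton $xy$-path.
\end{proof}

\begin{lem}\label{lem:rich}
If $q\ge4$ and $n\ge3$, then $\Cay(H_1)$ has a $K_0$-rich Hamilton cycle with at least three $s_1$-edges in every point.
\end{lem}
\begin{proof}
Let $q\ne5$.
Start with a copy of $C$ in a line.
Insert the points of this line, then all lines of one other direction, and then all remaining points.
Every ring has at most $t+1$ cuts, so it keeps at least $q-t-2\ge\mu$ edges.
Every point contains at least $q$ cross edges of the cycle.

Let $q=5$.
In $Y$, start with all rings and switch along the cycle
\[
(0,1),(1,1),(1,2),(4,2),(4,4),(0,4),(0,3),(2,3),(2,1),(3,1),(3,2),(0,2).
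\]
This gives a Hamilton cycle $C'$ in which ring $0$ has two cuts and the other rings are leaves.
Give the points coordinates $(\xi,\eta)\in\FF_5^2$ so that the missing direction is that of the lines $\xi=\mathrm{const}$.
Take a spiral in each of the following eight lines, centered at the ring in the stated point:
\[
\begin{array}{c|cccccccc}
\text{line}&\eta=0&\eta=1&\eta=2&\eta=3&\eta=4&\eta=\xi&\eta=\xi+1&\eta=\xi+2\\\hline
\text{center}&(0,0)&(1,1)&(2,2)&(2,3)&(3,4)&(4,4)&(1,2)&(3,0)
\end{array}
\]
Every point contains at most two ring edges of these spirals, and they lie in different rings.
The cycle $C'$ uses $12$ of the $20$ ring edges of $Y$ within its leaves.
By averaging, every point therefore has an affine image of $C'$ that uses its spiral edges within leaves.
Take these $25$ cycles and switch along the spirals in the given order.
Each switch merges four cycles, so we end with a Hamilton cycle.
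It has at most two cuts in every ring and six cross edges in every point.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle} for $q\ge3$]
For $n=2$ this is Lemma~\ref{lem:H1}, so let $n\ge3$.

If $q\ge4$, apply Lemmas~\ref{lem:sparse} and~\ref{lem:absorb} to $H_1<H_2$ with $K=K_0$ and the cycle from Lemma~\ref{lem:rich}.
Lemma~\ref{lem:absorb} deletes no $s_1$-edge.
So the index $2$ is good, and Lemma~\ref{lem:ear} applies.

If $q=3$ and $n\ge4$, then the cosets of $H_1$ in $H_2$ correspond to the $27$ values of row $3$.
Two values are adjacent if and only if they differ in coordinate $2$, so the quotient is $K_{9,9,9}$.
Apply Lemma~\ref{lem:dense} to $K_1<H_1$ and to $H_1<H_2$.
It shows that $\Cay(H_2)$ is Hamilton connected and has a Hamilton cycle with at least $|K_1|-2=4$ edges in every coset of $K_1$.
Again the index $2$ is good.

Finally let $q=n=3$.
Then $H_1$ consists of the invertible matrices with third row $e_3$ and second column $e_2$.
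The cosets $H_1g$ correspond to the $208$ pairs $(r,z)$ of a nonzero row vector and a nonzero column vector with $rz=0$.
Here $r$ is the third row of $g$ and $z=g^{-1}e_2$.
Two pairs $(r,z)$ and $(r',z')$ are adjacent if and only if $r'z=-rz'\ne0$.
Indeed, applying $s_2^{\pm1}$ gives such a pair.
Conversely, if $r'z=1=-rz'$, take $g$ with a nonzero first row annihilating $z$ and $z'$, second row $r'-r$ and third row $r$.

It follows that the quotient has degree $18\cdot3=54$.
It contains the clique formed by the pairs $r=(a,b,0)$, $z=(-b,a,0)^T$ for four pairwise independent vectors $(a,b)$.
By vertex-transitivity, its independence number is at most $208/4=52$.
So Lemma~\ref{lem:dense} applies.
\end{proof}

\section{Paths and cycles in the affine group}\label{sec:affine}
It remains to prove the three lemmas on $Y$.
For odd $q$ we put $h=(q-1)/2$, so that $\alpha^h=-1$.
\emph{Upwards} means along a ring from level $d$ to level $\alpha d$.

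\begin{proof}[Proof of Lemma~\ref{lem:prime}]
For $q=3$, the graph $Y$ is the triangular prism, which is Hamilton connected.
For $q=4$ it is the truncated tetrahedron.
Number its triangles $1,\dots,4$, and write $ij$ for the vertex of triangle $i$ adjacent to triangle $j$.
By symmetry, $x=12$ and $y\in\{21,23,31,34,32,13\}$.
For $y\in\{21,23\}$ traverse the triangles in the order $1,3,4,2$, and for $y\in\{31,34\}$ in the order $1,4,2,3$.
The other two paths are
\[
12,21,23,24,42,43,41,14,13,31,34,32
\quad\text{and}\quad
12,21,24,23,32,31,34,43,42,41,14,13.
\]

Let $q=p\ge5$.
The vertices of level $\alpha^i$ form a $p$-cycle, which we call layer $i$.
A Hamilton path of this layer shifts the first coordinate by $\pm\alpha^i$, with the sign at our choice.
Any $\max\{h,3\}$ or more consecutive layers can produce every total shift.
For $p=5$ this is checked directly.
For $p\ge7$, any $h$ consecutive powers of $\alpha$ are $1,\dots,h$ up to sign and order.
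Their signed sums form an arithmetic progression with difference two and $\binom{h+1}2+1\ge p$ terms.

By symmetry, we may assume that $x=(0,1)$ and $y=(c,\alpha^j)$ with $j=0$ or $h\le j\le p-2$.
If $j=p-2$, we traverse the layers in order.
If $j=0$, we walk from $0$ to $c-1$ in layer $0$, traverse the other layers so that we return at $p-1$, and walk back to $c$.

Otherwise let $\delta\in\{1,\dots,p-1\}$ represent $\alpha^{j+1}$ or $-\alpha^{j+1}$.
Cover layer $0$ by the two paths $0,\dots,\delta-1$ and $\delta,\dots,p-1$.
Their last vertices differ by $\delta$.
Continue both paths down through the layers $p-2,\dots,j+2$.
In each layer both move in the same direction and stop just before the entry of the other.
This covers the layer and keeps the difference at $\pm\delta$.
In layer $j+1$ they arrive at adjacent vertices, which we join by a Hamilton path of this layer.
We now have a path from $x$ to $(\delta,1)$, and we continue it through the layers $1,\dots,j$.
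The total shift is $\pm\alpha\pm\dots\pm\alpha^{j+1}$, and we choose the signs so that it equals $c$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:C}]
We begin with two reductions.
For~(b), suppose that two leaves are consecutive on $C$.
The rest of $C$ is a path between them through all other rings, and an affine map takes the two leaves to $R,R'$.
To avoid $y$ we need a second possible end in $R'$.
For odd $q$ the antipodal map provides it.
For even $q$ we will find three consecutive leaves, and we map the middle one to $R'$ and either of the others to $R$.
The level of the end in $R'$, divided by the difference of the two rings, is then $\alpha$ in one case and $\alpha^{-1}$ in the other.

For~(c), call a Hamilton cycle of $Y$ \emph{suitable} if $R,R'$ are leaves of it whose cuts $e,e'$ are edges of $F$.
Such a cycle contains two paths from the ends of $e$ to the ends of $e'$ that cover the other rings.
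We replace $e,e'$ by these paths.
This proves~(c) if $R$ and $R'$ lie in different components of $F$.
If they lie in the same component, then one of the two ways of pairing the ends of $e$ with those of $e'$ keeps it connected.
The pairing is determined by whether the cycle runs through $R$ and $R'$ in the same direction.

\smallskip
\noindent\textbf{Case 1:} \textit{$q=2^k$.}
Fix $j\in\ZZ_{q-1}$ and consider the $\FF_2$-basis $b_i=\alpha^{j+i}$, $0\le i<k$.
Split the indices into consecutive intervals $I_1,\dots,I_t$ of size two, except that $|I_1|=3$ for odd $k$.
Let $\FF_q=W_1\oplus\dots\oplus W_t$ be the corresponding decomposition.

An \emph{$r$-gadget} is a cycle that alternates between ring edges and cross edges, where the cross edges have the successive levels
\[
b_i,b_{i+1},b_i,b_{i+1}\ \text{ if } I_r=\{i,i+1\},
\qquad
b_1,b_0,b_1,b_2,b_1,b_0,b_1,b_2\ \text{ if } I_r=\{0,1,2\}.
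\]
It has exactly one edge in each ring of a coset of $W_r$.
Fix $\omega\in W_1$ and start with all rings.
Switch along a $1$-gadget in every coset of $W_1$.
Then, for $r=2,\dots,t$, switch along an $r$-gadget in every coset $\omega+W_r+u$ with $u\in W_{r+1}\oplus\dots\oplus W_t$.
Different stages use different levels.
After stage $r$ the cycles correspond to the cosets of $W_1\oplus\dots\oplus W_r$, so we end with a Hamilton cycle $C$.
Every ring has at most $t$ cuts, and all rings with $W_1$-component other than $\omega$ are leaves.
In particular there are three consecutive leaves.
This gives the first assertion, (a), and~(b).

For~(c), let $k\ge3$, and for each $j$ choose $\omega$ so that $R$ and $R'$ are leaves.
Let $\lambda$ be the $\FF_2$-linear form with $\lambda(\alpha^i)=1$ for $0\le i<k$, except that $\lambda(\alpha)=0$ for odd $k$.
The direction of travel along the rings is reversed at every cross edge of $C$, except at those of level $b_1$ for odd $k$.
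So two rings $c,c'$ have the same direction if and only if $\lambda(\alpha^{-j}(c-c'))=0$.
Hence either pairing occurs for at least $q/2-1$ values of $j$.

The rings $R,R'$ have at most $2t$ cuts in $F$.
For even $k$, the cut of a leaf $c$ in $C$ is $[c,b_0]$, so each cut in $F$ excludes one value of $j$.
For odd $k$ it is $[c,b_0]$ or $[c,b_1]$, and translating all $1$-gadgets by $b_1$ exchanges these two options in every ring.
So $j$ is excluded only if two cuts in $F$ have one of these forms, and each cut has such a form for two values of $j$.
In both cases at most $2t<q/2-1$ values are excluded.
Thus there is a suitable cycle with the required pairing.

\smallskip
\noindent\textbf{Case 2:} \textit{$q\ge7$ is odd.}
After inverting $\alpha$ if necessary, we have $\alpha\ne-1/2$.
Write $1-\alpha=\alpha^\ell$ with $1\le\ell\le q-2$, and call $c/d$ the \emph{ratio} of $[c,d]$.
Switching the nonzero rings along a spiral with center $0$ and parameter $\gamma$ gives a cycle $O$.
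Its cuts are the edges of ratio $\tau=\alpha\gamma$.
Traversed upwards, it visits the rings in the order $c,c/\alpha,c/\alpha^2,\dots$.
It remains to attach ring $0$.
Note that two edges of a nonzero ring are antipodal exactly if their ratios are opposite.

\smallskip
\noindent\textbf{Subcase 2.1:} $\ell\le h$.
Take $\gamma=1/(\alpha-1)$.
Then $\tau\notin\{1,-\alpha,1-\alpha\}$, since $\tau=1-\alpha$ would give $1-\alpha=\alpha^{-1}$ and $\ell=q-2$.
Write $c^-=(c,1)$ and $c^+=(c,\alpha)$.
Replace the edges $c^-c^+$ for $c\in\{0,1,-\alpha,1-\alpha\}$ by the cross edges
\[
0^-1^-,\qquad(-\alpha)^-(1-\alpha)^-,\qquad0^+(-\alpha)^+,\qquad1^+(1-\alpha)^+.
\]
These edges are new.
Indeed, every cross edge of $O$ has one end whose upward edge is cut and one end whose downward edge is cut.
Since $-\alpha=\alpha^{h+1}$, the cycle $O$ meets the rings $1,-\alpha,1-\alpha$ in this order.
So we obtain the Hamilton cycle
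\[
C=1^+\cdots(-\alpha)^-\,(1-\alpha)^-\cdots(-\alpha)^+\,0^+\cdots0^-\,1^-\cdots(1-\alpha)^+\,1^+ .
\]
The rings $1,-\alpha,1-\alpha$ have two cuts, and all others are leaves.
Antipodal cuts would require $\alpha\in\{2,1/2\}$ or $\alpha^2-3\alpha+1=0$.
Then $\alpha\in\FF_p$ or $\alpha^{p+1}=1$, which is impossible if $q$ is not prime.

\smallskip
\noindent\textbf{Subcase 2.2:} $\ell>h$.
Now $\alpha\notin\{1/2,2\}$ and $\alpha^2\notin\{1-\alpha,1+\alpha\}$, since these four cases give $\ell=1,h,2,h-1$.
In particular $q\ne9$, as every generator of $\FF_9^*$ satisfies $\alpha^2=1\pm\alpha$.
Take $\gamma=1/(1-\alpha)$, so that $\tau\notin\{1,\alpha,1+\alpha\}$.

For a level $d$, write $c^-=(c,d)$ and $c^+=(c,\alpha d)$.
Let $S_d$ be the switch that replaces the edges $c^-c^+$ for $c\in\{0,d,\alpha d,d+\alpha d\}$ by
\[
0^-d^-,\qquad(\alpha d)^-(d+\alpha d)^-,\qquad0^+(\alpha d)^+,\qquad d^+(d+\alpha d)^+.
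\]
As before, these edges are not in $O$.
Let $\sigma_d$ be the upward segment of $O$ from $(\alpha d)^+$ to $d^-$.
It lies in the rings $\alpha d$ and $d$.

Applying $S_1$ gives two cycles: a cycle $C_1$ formed by ring $0$ and $\sigma_1$, and a cycle $C_2$ formed by the rest of $O$.
The ring edges of $\sigma_1$ take every nonzero ratio other than $\tau$ exactly once.
So $\sigma_1$ contains an edge $[d+\alpha d,d]$, where $d=1/(1+\alpha)$ or $d=\alpha/(1+\alpha)$.
As $\alpha^2\ne1\pm\alpha$, we have $d\notin\{1,\alpha,\alpha^{-1}\}$.

We claim that also $1+\alpha\notin\{d,\alpha d\}$.
Otherwise $(1+\alpha)^2\in\{1,\alpha,\alpha^2\}$.
The second value gives $\alpha^3=1$ and the third gives $\alpha=-1/2$, and both are excluded.
The first gives $\alpha=-2$ and $d=-1$.
But $\sigma_1$ enters ring $1$ at level $\alpha^\ell$ with $\ell>h$, so it does not contain $[1,-1]$.
This proves the claim.

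Thus $S_1$ and $S_d$ use different levels, and $S_1$ does not touch the rings $d$ and $\alpha d$, which lie in $C_2$.
The switch $S_d$ cuts $C_2$ into $\sigma_d$ and one other path.
It puts the former in place of the edge $[0,d]$ of $C_1$, and the latter in place of the edge $[d+\alpha d,d]$ of $C_1$.
The result is a Hamilton cycle $C$.
All rings other than $0,1,\alpha,1+\alpha,d,\alpha d$ are leaves, and no ring has more than three cuts.
We have $-\tau\notin\{1,\alpha,1+\alpha\}$.
So antipodal cuts would require $1+\alpha\in\{-1,-\alpha\}$ or $d=-1$, and hence $\alpha\in\FF_p$.

\smallskip
In both subcases we have proved the first assertion and~(a).
Now let $q$ be not prime.
For $q=9$, three of the eight rings on $O$ are not leaves.
Otherwise at most five of at least $24$ are not leaves.
So two leaves are consecutive, and (b) follows.

For~(c), suppose first that $R$ and $R'$ lie in the same component.
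The two spirals with center $R'$ meet $R$ in antipodal edges, and one of these belongs to $F$ because $R$ is light.
Add the uncovered rings to $F$ and switch along that spiral.

If $R$ and $R'$ lie in different components, any suitable cycle will do.
Let $C$ have $N$ leaves.
Then $N\ge2t+2$, since $N=6$ for $q=9$ and $N\ge19$ otherwise.
There are $N(N-1)$ affine maps that send an ordered pair of leaves to $(R,R')$.
For a fixed leaf sent to $R$, different maps send its cut to different edges.
So each of the at most $2t$ cuts of $R$ and $R'$ in $F$ excludes at most $N$ maps, and a suitable image of $C$ remains.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:factor}]
If $xy$ is a cross edge, delete it from an affine image of $C$ that contains it.
So assume that it is not, and write $x=(c_x,d_x)$ and $y=(c_y,d_y)$.
The spirals with parameter $\gamma$ through $[c_x,d_x]$ and $[c_y,d_y]$ have the centers $z_x=c_x-\alpha\gamma d_x$ and $z_y=c_y-\alpha\gamma d_y$.
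We arrange that $z_x\ne z_y$, and that
\begin{equation}\label{eq:avoid}
c_y\ne c_x+(\alpha-1)\alpha\gamma d_x\qquad\text{if $q$ is odd and }d_y=-d_x .
\end{equation}
Both conditions are symmetric in $x$ and $y$.
If $q$ is odd and $d_y=-d_x$, they say that $(c_x-c_y)/(\alpha\gamma d_x)\notin\{2,1-\alpha\}$.
This holds for one of the two signs of $\gamma$, as $\alpha\ne3$.
Otherwise take $\gamma=1/(\alpha-1)$.
The equation $c_x-c_y=(d_x-d_y)\alpha/(\alpha-1)$ cannot hold both for $\alpha$ and for $\alpha^{-1}$, and we invert $\alpha$ if necessary.

Let $\delta=\pm(z_x-z_y)$, and say that the level $\alpha^r\delta$ has \emph{height} $r$ for $0\le r\le q-2$.
Let $x$ and $y$ have heights $i$ and $j$.
For odd $q$, choose the sign of $\delta$ so that $|i-j|\le h$.
By symmetry we assume that $i\le j$.

Follow the first spiral from $x$, starting upwards, until a ring edge arrives at level $\delta$.
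Call this path the \emph{$x$-run}, and define the \emph{$y$-run} likewise.
Each run visits every ring at most once.
The runs end at $(z_x+\gamma\delta,\delta)$ and $(z_y+\gamma\delta,\delta)$, and these two vertices are joined by a cross edge $f$.
The two spirals share no ring edge.
They can share a cross edge only for even $q$ and at level $\delta$, where the runs have none.

Start with all rings, delete the ring edges of both runs, and add their cross edges and $f$.
Then $x$ and $y$ have degree one, and all other vertices have degree two.
Direct the ring edges upwards, and direct the cross edges of each run against that run.
Without $f$, we get directed cycles and two directed paths from the ends of $f$ to $x$ and $y$.
Each level has at most two cross edges, so every cycle contains a ring edge.
Being directed, it therefore contains an edge $[c,\delta]$.
So does the $xy$-path, because $f\ne xy$.
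We mark one such edge in each component, and these edges lie in different rings.

The edge $[c_x,\delta]$ is either deleted or leads upwards to $x$, so it is not on a cycle.
It remains to exclude a cycle whose only edge of the form $[c,\delta]$ is $[c_y,\delta]$.
Follow such a cycle upwards from this edge.
As it does not reach $y$, it leaves ring $c_y$ at some height $r$ with $i<r<j$, along a cross edge of the $x$-run, and enters a ring $c$.
It stays in ring $c$ at least up to height $j+1$.
On the other hand, the last cut of ring $c_y$ is $[c_y,d_y]$.
So the cycle returns to ring $c_y$ at height $j+1$, along the first cross edge of the $y$-run.

Thus two different cross edges join the rings $c$ and $c_y$.
This forces $q$ to be odd and $j+1-r=h$.
As $j-i\le h$, we get $j-i=h$ and $r=i+1$.
So $d_y=-d_x$, and the first cross edge of the $x$-run leads to ring $c_y$.
This contradicts~\eqref{eq:avoid}.
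\end{proof}

\section{Open questions}
\begin{enumerate}
\item \textbf{No multiplications.}
For an odd prime $p$, the additions along a strongly connected transition graph generate $SL(n,p)$.
Is this Cayley graph always Hamilton connected?
\item \textbf{The affine group.}
Is $Y$ Hamilton connected for every $q\ge3$?
Lemma~\ref{lem:prime} covers the primes and $q=4$, and our proof of Lemma~\ref{lem:H1} avoids the question for the other fields.
\item \textbf{Algorithms.}
For bypass graphs, generation with delay polynomial in $n$ and $q$ is discussed in~\cite{GHMM}.
Can this be achieved for the directed cycle with one row multiplication?
Our use of spanning trees and non-separating paths in the quotients does not give such a bound.
\end{enumerate}

\end{document}
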